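\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Osh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ga}{\mathbb G_{a(r)}}
\newcommand{\Xo}{\overline X}
\newcommand{\Hh}{\widehat H}
\DeclareMathOperator{\Sym}{Sym}
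\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title[Coherent cohomology of Deligne--Lusztig varieties]{Cyclic shifts and the coherent cohomology of Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected reductive group over $\Fq$, we determine how the coherent cohomology of a compactified Deligne--Lusztig variety $\Xo(w)$ changes under a cyclic shift of $w$. The change is governed by the cohomology of a Frobenius kernel of the additive group. For $\GL_n(\Fp)$ and the first cyclic shift of the standard Coxeter element, we compute all cohomology groups of the structure sheaf. Each is zero or an explicit simple module, with dimension given by the Verlinde formula. For $p\geq n-1$ they are nonzero in every degree from $3$ to $n-1$, which disproves a vanishing theorem stated by Wang.

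We also show that the integral Chow motive of a compactified Deligne--Lusztig variety contains those of its Levi subgroups as direct summands. As applications, we classify the Coxeter elements of split groups for which vanishing does hold, for every $q$, and we exhibit torsion in crystalline cohomology for $\GL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $k=\overline{\mathbb F}_p$, defined over $\Fq$ with $q=p^r$, and let $F$ be its Frobenius endomorphism. The coherent cohomology groups of compactified Deligne--Lusztig varieties are representations of $G^F$ in the defining characteristic. This paper studies which representations arise from the structure sheaf, and how they depend on the Weyl group element.

\subsection{General background}

To a word $w$ in the simple reflections, Deligne and Lusztig \cite[\S9]{DL} attach a smooth projective variety $\Xo(w)$ with an action of $G^F$. For a simple reflection $s$ and a word $v$, there is a \emph{cyclic shift}
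\[
\pi\colon \Xo(sv)\longrightarrow \Xo(vF(s)).
\]
It is a universal homeomorphism, so it preserves \'etale cohomology. This underlies the usual reduction to elements of minimal length in a conjugacy class, and in particular Orlik's inductive study of $\ell$-adic cohomology for $\GL_n$ \cite{Orl}.

For $\GL_n$ the reduction ends at the standard Coxeter element $\mathbf w=s_1\cdots s_{n-1}$ and its analogues in Levi subgroups. The variety $\Xo(\mathbf w)$ is an iterated blow-up of $\PP^{n-1}$, so its structure sheaf has no higher cohomology. Gro\ss e-Kl\"onne proved the same for its sheaves of logarithmic forms \cite{GK}.

\subsection{Earlier work on the structure sheaf}

Wang \cite[Theorem 1.1]{W1} states that $H^i(\Xo(w),\Osh)=0$ for $G=\GL_n$, all words $w$ and all $i>0$. The argument asserts that cyclic shifts preserve the cohomology of the structure sheaf, and \cite{W2} makes this assertion for all reductive groups. However, $\pi$ is inseparable of degree $q$, and both statements are false. Remark \ref{gap} locates the gap.

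One counterexample is implicit in older work. Hirokado \cite{Hir} obtained a Calabi--Yau threefold in characteristic $3$ from a quotient of $\PP^3$ by a vector field, and Ekedahl \cite{Eke} described it as a variety of Deligne--Lusztig type. Such quotients in higher dimension are studied in \cite{Eke,Lan}. Cohomology in the top degree can be approached through Hansen's canonical bundle formula \cite{Han}; see also \cite{GS}. For intermediate degrees, the closest result we know is Cheng's computation for a surface attached to a unitary group \cite{Che}.

\subsection{Statement of results}

Our first result replaces invariance under cyclic shifts. Let $\Ga=\Spec k[t]/(t^q)$. A \emph{graded $\Ga$-module} is a module $M=\bigoplus_jM_j$ whose coaction is homogeneous for $\deg t=-1$. Its cohomology is graded, and $H^a(\Ga,M)_0$ denotes the part of degree zero.

\begin{theorem}\label{shift}
Let $G$, $s$ and $v$ be arbitrary. There is a canonical line bundle $\cA$ on $\Xo(sv)$ with the following property. For every vector bundle $\cV$ on $\Xo(vF(s))$, the spaces
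\[
M^b=\bigoplus_{j\geq0}H^b\big(\Xo(sv),\pi^*\cV\otimes\cA^{j}\big)
\]
are graded $\Ga$-modules, and there is a spectral sequence
\[
E_2^{a,b}=H^a(\Ga,M^b)_0\ \Longrightarrow\ H^{a+b}\big(\Xo(vF(s)),\cV\big).
\]
It is $G^F$-equivariant when $\cV$ is.
\end{theorem}

For $\GL_n(\Fp)$ and $sv=\mathbf w$ we evaluate this spectral sequence completely. Let $E$ be the dual of the standard representation. For a partition $\lambda$, let $L(\lambda)$ be the simple polynomial $\GL(E)$-module of highest weight $\lambda$. We set $L(\lambda)=0$ if $\lambda$ has more than $n$ nonzero parts.

Let $p$ be odd. Take integers $0\leq m\leq p-2$ and $d\geq m$ with $d\equiv m \pmod 2$. By Lemma \ref{highest}, there is a unique partition $\lambda(d,m)$ of $d$ which can be written as
\begin{equation}\label{lambda}
\big((p-2)^h,u,v\big),\qquad p-2\geq u\geq v\geq0,\qquad
u-v=\begin{cases}m,&h\text{ even},\\ p-2-m,&h\text{ odd}.\end{cases}
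\end{equation}
Here the exponent $h\geq 0$ denotes repetition.

\begin{theorem}\label{main}
Let $G=\GL_n$, $q=p$ and $c=s_2s_3\cdots s_{n-1}s_1$. If $p=2$, then $H^i(\Xo(c),\Osh)=0$ for $i>0$. Suppose that $p$ is odd, and write $i>0$ as $i=e(p+1)+i_0$ with $1\leq i_0\leq p+1$.
\begin{enumerate}
\item[(i)] If $i_0\leq2$, then $H^i(\Xo(c),\Osh)=0$.
\item[(ii)] If $i_0\geq3$, put
\[
d=(i-e-1)(p-1),\qquad
m=\begin{cases}i_0-3,&i\text{ odd},\\ p+1-i_0,&i\text{ even}.\end{cases}
\]
Then $H^i(\Xo(c),\Osh)\cong L(\lambda(d,m))$ as a $\GL_n(\Fp)$-module. This module is simple or zero. Its dimension is the coefficient of $z^d$ in
\[
\frac2p\sum_{j=1}^{p-1}\sin\frac{\pi j}{p}\,\sin\frac{\pi j(m+1)}{p}
\left(\frac{1-(-1)^jz^p}{1-2z\cos(\pi j/p)+z^2}\right)^{n}.
\]
\end{enumerate}
In particular, if $p\geq n-1$, then $H^1=H^2=0$ and
\[
H^i(\Xo(c),\Osh)\cong L\big((p-2)^{i-1},\,i-2,\,1\big)\neq0
\qquad\text{for } 3\leq i\leq n-1.
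\]
\end{theorem}

For $p=3$ the theorem gives $H^{4e}=\bigwedge^{6e}E$ and $H^{4e+3}=\bigwedge^{6e+4}E$, and all other groups vanish. The case $n=4$ recovers the cohomology of the structure sheaf of Hirokado's threefold. The weights $\lambda(d,m)$ are among the special weights of Mathieu and Papadopoulo \cite{MP}. Our proof of simplicity uses their idea of combining Howe duality with tilting modules, here for a symmetric algebra and the group $\SL_2$.

The next theorem transports cohomology classes from small groups to large ones.

\begin{theorem}\label{levi}
Let $G$ and $w$ be arbitrary. Let $I$ be an $F$-stable set of simple reflections, $L_I$ the standard Levi subgroup, and $w_I$ the word obtained by deleting from $w$ the letters outside $I$. Then the natural embedding $\Xo_{L_I}(w_I)\to\Xo(w)$ has a left inverse as an integral Chow correspondence. In particular, the restriction maps
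\[
H^i\big(\Xo(w),\Omega^j\big)\longrightarrow H^i\big(\Xo_{L_I}(w_I),\Omega^j\big)
\]
are split surjections of $L_I^F$-modules.
\end{theorem}

Together, these results settle the vanishing question for all Coxeter elements of split groups. Let $c$ be a word containing each simple reflection exactly once. Orient each edge of the Dynkin diagram from the earlier letter of $c$ to the later one.

\begin{theorem}\label{class}
Let $G$ be split. Then $H^i(\Xo(c),\Osh)=0$ for all $i>0$ if and only if every component of the oriented diagram is one of the following:
\begin{enumerate}
\item[(i)] type $A$, oriented as $1\to2\to\cdots\to m$;
\item[(ii)] type $A$, oriented as $1\leftarrow2\to3\to\cdots\to m$, with $q=2$;
\item[(iii)] type $C_2$, with the short root first and $q=2$.
\end{enumerate}
\end{theorem}

We also obtain the following when $q$ is not necessarily prime.

\begin{corollary}\label{anyq}
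Let $G=\GL_n$, $n\geq4$ and $c=s_2\cdots s_{n-1}s_1$.
\begin{enumerate}
\item[(i)] We have $H^i(\Xo(c),\Osh)\neq0$ for $3\leq i\leq\min(q,n-1)$.
\item[(ii)] If $q$ is neither prime nor equal to $4$, then the crystalline cohomology of $\Xo(c)$ has nonzero torsion in degree $3$ or $4$.
\end{enumerate}
\end{corollary}

Theorems \ref{shift} and \ref{levi} hold for all words. We obtain a closed formula for the cohomology only in the setting of Theorem \ref{main}.

\subsection{Structure of the paper}

Section \ref{sec:dl} fixes notation. Theorem \ref{shift} is proved in Section \ref{sec:shift} and applied to $\mathbf w$ in Section \ref{sec:base}. Section \ref{sec:main} contains the proof of Theorem \ref{main}. Theorems \ref{levi} and \ref{class} are proved in Sections \ref{sec:levi} and \ref{sec:cox}, and Corollary \ref{anyq} in Section \ref{sec:crys}.

\section{Deligne--Lusztig varieties}\label{sec:dl}

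\subsection{Notations}

Fix an $F$-stable Borel subgroup $B^*$ and an $F$-stable maximal torus in it. Let $S$ be the set of simple reflections, which is permuted by $F$, and let $\cB=G/B^*$. For $s\in S$, let $\cB\to\cP_s$ be the corresponding $\PP^1$-bundle. We call its fibres \emph{$s$-lines}, and put $\overline{O(s)}=\cB\times_{\cP_s}\cB$.

If $\cE$ is a vector bundle, $\PP(\cE)$ is its bundle of lines, and $\cE^{(q)}$ is its pullback under the absolute $q$-Frobenius.

\subsection{Smooth compactifications}

For a word $w=t_1\cdots t_\ell$ in $S$, define the scheme
\[
\Xo(w)=\big\{(B_0,\dots,B_\ell)\in\cB^{\ell+1}\ \big|\ (B_{j-1},B_j)\in\overline{O(t_j)}\text{ for all }j,\ B_\ell=FB_0\big\}.
\]
It is smooth and projective of pure dimension $\ell$, and each locus $B_{j-1}=B_j$ is a divisor \cite[\S9]{DL}, \cite[\S2.3]{DMR}. Interchanging two adjacent commuting letters gives an isomorphic variety \cite[Proposition 2.2.16]{DMR}. If $G$ is split, $\Xo(w)$ depends only on $w$, $q$ and the Dynkin diagram. It is irreducible when $w$ is a Coxeter element \cite[Proposition 4.8]{Lus}.

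We use two results from \cite[\S\S3.1--3.2]{CR}.

\begin{theorem}[Chatzistamatiou--R\"ulling]\label{CR}
For smooth projective varieties over $k$, the following hold.
\begin{enumerate}
\item[(i)] A birational morphism $f$ satisfies $Rf_*\Osh=\Osh$.
\item[(ii)] Chow correspondences act on Hodge cohomology through their cycle classes. The action respects composition, and the graph of a morphism acts by pullback.
\end{enumerate}
\end{theorem}

\subsection{Conventions for $\GL_n$}\label{gl}

Let $V=k^n$, let $E=V^*$ have coordinates $x_1,\dots,x_n$, and put $R=\Sym E$. Points of $\cB$ are flags $V_\bullet$, and along an $s_i$-line only $V_i$ varies.

In a Coxeter word, the letter $s_i$ replaces $V_i$ by $FV_i$. Hence $B_0$ determines all the $B_j$. The variety is therefore the scheme of flags such that $FV_i\subset V_{i+1}$ whenever $s_i$ precedes $s_{i+1}$, and $V_i\subset FV_{i+1}$ otherwise. In particular,
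\[
\Xo(\mathbf w)=\{V_\bullet\mid FV_i\subset V_{i+1}\text{ for all }i\}.
\]
The map $\rho\colon\Xo(\mathbf w)\to\PP(V)$, $V_\bullet\mapsto V_1$, is the iterated blow-up along the $\Fq$-rational linear subspaces \cite[\S4]{Ito}. Its centres are disjoint unions of varieties of the same kind. Thus $R\rho_*\Osh=\Osh$, and the odd Betti numbers of $\Xo(\mathbf w)$ vanish.

\section{The cyclic shifting operation}\label{sec:shift}

Put $X=\Xo(sv)$ and $X'=\Xo(vF(s))$, both of dimension $\ell$. The cyclic shift is
\[
\pi(B_0,B_1,\dots,B_\ell)=(B_1,\dots,B_\ell,FB_1).
\]

\subsection{The structure of the morphism $\pi$}

Let $f\colon\Pi\to X'$ be the family of $s$-lines through $B_1$. It has the section $\infty=B_1$, with normal bundle $\mathcal N$. Let $\cE$ be the dual of $f_*\Osh(\infty)\otimes\mathcal N^{-1}$. Then $\Pi=\PP(\cE)$. Restriction to $\infty$ gives a nowhere vanishing section $e$ of $\cE$ which spans the line $\infty$. The pair $(\cE,e)$ is canonical, hence $G^F$-equivariant.

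The $\Fq$-structure identifies the Frobenius twist of $\cB\to\cP_s$ over $k$ with $\cB\to\cP_{F(s)}$. So the family of $F(s)$-lines through $FB_1$ is $\PP(\cE^{(q)})$, and $F$ induces the relative Frobenius $\PP(\cE)\to\PP(\cE^{(q)})$ over $X'$. By the definition of $X'$, the point $B_\ell$ is a section of $\PP(\cE^{(q)})$. Let $\cM\subset\cE^{(q)}$ be the corresponding line subbundle.

A point of $X$ is a point of $X'$ together with $B_0\in\Pi$ such that $FB_0=B_\ell$. Thus, as schemes over $X'$,
\begin{equation}\label{root}
X=\{\cL\in\PP(\cE)\mid\cL^{(q)}=\cM\}.
\end{equation}
In particular, $\pi$ is a base change of the relative Frobenius of a $\PP^1$-bundle. It is a finite flat universal homeomorphism of degree $q$.

Let $\cA\subset\pi^*\cE$ be the tautological line bundle on \eqref{root}, and let $\cT$ be the complement of its zero section. Then
\[
\cT=\{u\in\cE\mid u\text{ nowhere zero},\ u^{(q)}\in\cM\}=\Spec_{X'}\cS,
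\qquad \cS=\bigoplus_{j\in\mathbb Z}\pi_*\cA^j.
\]
We place $\pi_*\cA^j$ in degree $j$. Its sections are the functions homogeneous of degree $-j$ in $u$. Since $t^q=0$ on $\Ga$, the formula
\[
t\cdot u=u+te
\]
defines an action of $\Ga$ on $\cT$ over $X'$. It commutes with $G^F$ and makes $\cS$ a sheaf of graded $\Ga$-modules.

\subsection{A resolution of the structure sheaf}

\begin{proposition}\label{resolution}
The degree zero part $\mathcal C^\bullet$ of the Hochschild complex $\cS\otimes k[\Ga]^{\otimes\bullet}$ is a resolution of $\Osh_{X'}$. Its terms are
\[
\mathcal C^a=\bigoplus_{0\leq j_1,\dots,j_a<q}\pi_*\cA^{j_1+\dots+j_a}.
\]
\end{proposition}

\begin{proof}
The description of the terms follows from $\deg t=-1$. Exactness can be checked on an affine open $\Spec\Lambda\subset X'$ over which $\cE$ has a basis $e,e'$ and $\cM$ has a generator $\beta e^{(q)}+\beta' e'^{(q)}$.

Write $u=ye+ze'$. Then $u$ lies in $\cT$ exactly when $u^{(q)}$ is this generator times a unit $\tau$. Hence the sections of $\cS$ form the ring
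\[
\Lambda[\tau^{\pm1},y,z]/(y^q-\beta\tau,\ z^q-\beta'\tau),
\qquad \deg y=\deg z=-1,\quad\deg\tau=-q.
\]
The group acts by $y\mapsto y+t$ and fixes $\Lambda'=\Lambda[\tau^{\pm1},z]/(z^q-\beta'\tau)$.

The ring is free over $\Lambda'$ on $1,y,\dots,y^{q-1}$, and these elements span the regular representation $k[\Ga]$. So the higher cohomology vanishes and the invariants are $\Lambda'$. Finally, $\Lambda'$ is free over $\Lambda$ on the monomials $\tau^az^b$ with $a\in\mathbb Z$ and $0\leq b<q$. Only the monomial $1$ has degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
The coaction on $\cS$ is $\Osh_{X'}$-linear and preserves the part of nonnegative degree. As $\pi$ is finite, $M^b=H^b(X',\cV\otimes\cS_{\geq0})$, so $M^b$ is a graded $\Ga$-module. By Proposition \ref{resolution}, $\cV\otimes\mathcal C^\bullet$ resolves $\cV$. This gives a spectral sequence
\[
E_1^{a,b}=H^b(X',\cV\otimes\mathcal C^a)\Longrightarrow H^{a+b}(X',\cV).
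\]
Its row $E_1^{\bullet,b}$ is the degree zero part of the Hochschild complex of $M^b$, which identifies $E_2$. All constructions commute with $G^F$.
\end{proof}

\begin{remark}\label{gap}
In \cite[\S4]{W1}, where $G$ is split, invariance under cyclic shifts is deduced from two morphisms $\pi_1\colon\Xo(svs)\to\Xo(vs)$ and $\pi_2\colon\Xo(svs)\to\Xo(sv)$. Both are treated as $\PP^1$-bundles. The first is one. The second is $\pi_1$ followed by $\ell(v)$ cyclic shifts, where $\ell(v)$ is the length of $v$. Its fibres are therefore projective lines of multiplicity $q^{\ell(v)}$, and $\pi_{2*}\Osh$ has rank $q^{\ell(v)}$. This multiplicity does not affect \'etale cohomology, so our examples do not contradict the statements on \'etale cohomology in \cite{W1}.
\end{remark}

\section{The base case}\label{sec:base}

Let $G=\GL_n$ and $c=s_2\cdots s_{n-1}s_1$. Let $\Ga$ act on $R$ by $x_i\mapsto x_i+tx_i^q$. This action commutes with $\GL_n(\Fq)$. The subring $\bigoplus_{j\geq0}R_{j(q-1)}$ is a graded $\Ga$-module for the grading by $j$.

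\begin{proposition}\label{base}
For all $q$ and $i$ there is a $\GL_n(\Fq)$-equivariant isomorphism
\[
H^i(\Xo(c),\Osh)\cong H^i\Big(\Ga,\bigoplus_{j\geq0}R_{j(q-1)}\Big)_0 .
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{shift} to $\pi\colon\Xo(\mathbf w)\to\Xo(c)$. Over $\Xo(\mathbf w)$, the $s_1$-line through $B_1$ is $\PP(V_2)$, and $\infty=FV_1$. So $\pi^*\cE=\Hom(FV_1,V_2)$, the section $e$ is the inclusion, and
\[
\cA=\Hom(FV_1,V_1)=\rho^*\Osh(q-1).
\]
Since $R\rho_*\Osh=\Osh$, we get $M^b=0$ for $b>0$ and $M^0=\bigoplus_jR_{j(q-1)}$.

It remains to identify the action on $M^0$. Let $\widetilde X\to\Xo(\mathbf w)$ be the torsor of generators $x$ of $V_1$. Sending $x$ to the homomorphism $u_x\colon Fx\mapsto x$ defines a $\mu_{q-1}$-torsor $\widetilde X\to\cT$. Under it, $f\in R_{j(q-1)}$ pulls back to the function $f(x)$.

Let $\Ga$ act on $\widetilde X$ by $x\mapsto x+tFx$, leaving $V_2,\dots,V_{n-1}$ fixed. This is well defined because $Fx\in V_2$ and $F(x+tFx)=Fx$. Moreover $u_{x+tFx}=u_x+te$. Hence $\widetilde X\to\cT$ is equivariant, and the action on $M^0$ is $f(x)\mapsto f(x+tFx)$.
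\end{proof}

Now let $q=p$. A $\mathbb G_{a(1)}$-module is a module over $k[\partial]/(\partial^p)$; we call it a $\partial$-module. On $R$ the operator is
\[
\partial=\sum_{i=1}^nx_i^p\frac{\partial}{\partial x_i}.
\]
This is Hirokado's vector field, and it is also the Steenrod power $P^1$. For a $\partial$-module $M$, put
\[
\Hh^+(M)=\ker\partial/\im\partial^{p-1},\qquad \Hh^-(M)=\ker\partial^{p-1}/\im\partial .
\]
Both vanish on free modules. The minimal graded free resolution of $k$ has differentials $\partial,\partial^{p-1},\partial,\dots$ and generators in degrees $0,1,p,p+1,2p,\dots$. So for $i>0$, Proposition \ref{base} becomes
\begin{equation}\label{tate}
H^i(\Xo(c),\Osh)\cong
\begin{cases}
\Hh^+(R)_{jp(p-1)},&i=2j,\\
\Hh^-(R)_{(jp+1)(p-1)},&i=2j+1,
\end{cases}
\end{equation}
where the subscripts are polynomial degrees.

\section{The main theorem}\label{sec:main}

Throughout this section $q=p$, and we put $l=p-2$.

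\subsection{Tilting modules for $\SL_2$}\label{tilt}

Let $N$ be the standard $\SL_2$-module with basis $x,y$, and let $\partial=y\,\partial/\partial x$. Put $N_a=\Sym^aN$. We use the following standard facts; see \cite[Appendix E]{Jan} and \cite{GM}.

For $0\leq a\leq l$, the module $N_a$ is simple and tilting. A tensor product of such modules is a direct sum of modules $N_m$ with $0\leq m\leq l$ and of an $\SL_2$-module which is $\partial$-free. Up to $\partial$-free summands,
\begin{equation}\label{fusion}
N_a\otimes N_b\cong\bigoplus_mN_m,\qquad |a-b|\leq m\leq\min(a+b,2l-a-b),\quad m\equiv a+b\ (2).
\end{equation}
In particular, $N_l\otimes N_a\cong N_{l-a}$ up to such summands. The tensor product of a free $\partial$-module with any $\partial$-module is free.

For $m\leq l$, the spaces $\Hh^+(N_m)$ and $\Hh^-(N_m)$ are the lines spanned by $y^m$ and $x^m$ respectively.

\subsection{Passing to two sets of variables}

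Let
\[
A=\Sym(E\otimes N)=k[x_1,\dots,x_n,y_1,\dots,y_n].
\]
It carries commuting actions of $\GL(E)$ and $\SL_2$, and $\partial$ acts as $\sum y_i\,\partial/\partial x_i$. The $\GL(E)$-weight space of weight $\mu\in\mathbb N^n$ is $A_\mu=\bigotimes_iN_{\mu_i}$. An element has \emph{bidegree} $(a,b)$ if it has degree $a$ in the $x_i$ and degree $b$ in the $y_i$.

The ring homomorphism
\[
\phi\colon A\longrightarrow R,\qquad x_i\mapsto x_i,\quad y_i\mapsto x_i^p,
\]
commutes with $\partial$ and with $\GL_n(\Fp)$. It sends bidegree $(a,b)$ to degree $a+pb$.

Let $A^\circ$ be the sum of the $A_\mu$ with all $\mu_i\leq l$. Call $(a,b)$ \emph{admissible} for the sign $\pm$ if $0\leq\pm(b-a)\leq l$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(i)] The map $\phi$ induces isomorphisms $\Hh^\pm(A^\circ)\to\Hh^\pm(R)$.
\item[(ii)] The space $\Hh^\pm(A^\circ)$ is concentrated in admissible bidegrees. Let $(a,b)$ be admissible, and let $\mu$ have sum $a+b$ and entries at most $l$. Then $\dim\Hh^\pm(A_\mu)_{(a,b)}$ is the multiplicity of $N_{|a-b|}$ as a direct summand of $A_\mu$.
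\item[(iii)] If $(a,b)$ is admissible, then $\Hh^\pm(A^\circ)_{(a,b)}=\Hh^\pm(A)_{(a,b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $n=1$. Write the monomials of $R$ as $x^{a+pb}$ with $0\leq a<p$ and $b\geq0$. Then $\partial x^{a+pb}=a\,x^{(a-1)+p(b+1)}$. So the monomials with $a+b=j$ span a Jordan block of size $\min(j+1,p)$. For $j\leq l$, the map $\phi$ sends $N_j$ isomorphically onto this block. The other blocks are free. Taking tensor products, we see for every $n$ that $\phi$ embeds $A^\circ$ in $R$ with a free complement.

(ii) This follows from Section \ref{tilt}.

(iii) For $n=1$, the monomials $x^{ph+a}y^b$ with $0\leq a<p$, and with $h$ and $a+b$ fixed, span a Jordan block. This block is free unless $a+b\leq l$. Taking tensor products gives a decomposition of bigraded $\partial$-modules
\[
A=\big(k[x_1^p,\dots,x_n^p]\otimes A^\circ\big)\oplus(\text{a free module}).
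\]
Multiplication by a nonconstant monomial in the $x_i^p$ changes $b-a$ by a nonzero multiple of $p$. It therefore takes admissible bidegrees to inadmissible ones. Now apply (ii).
\end{proof}

For admissible $(a,b)$, put $d=a+b$ and $m=|a-b|$, and define
\[
M^\pm(d,m)=\Hh^\pm(A)_{(a,b)}.
\]
This is a polynomial $\GL(E)$-module of degree $d$. By Lemma \ref{stable}, all its weights have entries at most $l$, and $\phi$ induces a $\GL_n(\Fp)$-equivariant isomorphism
\begin{equation}\label{sum}
\bigoplus_{\substack{(a,b)\text{ admissible}\\ a+pb=\delta}}M^\pm(a+b,|a-b|)\ \xrightarrow{\ \sim\ }\ \Hh^\pm(R)_\delta .
\end{equation}

\subsection{Simplicity and highest weights}

\begin{lemma}\label{simple}
The $\GL(E)$-module $M=M^\pm(d,m)$ is simple or zero.
\end{lemma}

\begin{proof}
Let $\Sigma_d$ be the symmetric group. We use both halves of Schur--Weyl duality over the infinite field $k$. The span of $\GL(E)$ in $\End(E^{\otimes d})$ is $\End_{\Sigma_d}(E^{\otimes d})$ \cite[\S\S2.4, 2.6]{Gre}. The map $k\Sigma_d\to\End_{\SL_2}(N^{\otimes d})$ is surjective \cite[\S4]{dCP}.

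The part of $A$ of total degree $d$ is $A_d=E^{\otimes d}\otimes_{k\Sigma_d}N^{\otimes d}$. Let $\mu$ have sum $d$ and entries at most $l$. Its Young subgroup has order prime to $p$, so it has an averaging idempotent $\epsilon_\mu$. The weight space $(E^{\otimes d})_\mu$ is isomorphic to $\epsilon_\mu k\Sigma_d$, and this identifies $A_\mu$ with $\epsilon_\mu N^{\otimes d}$.

Let $\nu$ be another such weight. An $\SL_2$-map $A_\mu\to A_\nu$ extends to an endomorphism of $N^{\otimes d}$. It is therefore multiplication by an element of $\epsilon_\nu k\Sigma_d\epsilon_\mu$. The same element defines a $\Sigma_d$-map $(E^{\otimes d})_\mu\to(E^{\otimes d})_\nu$, which we extend by zero on the other weight spaces. It follows that every $\SL_2$-endomorphism of $A_d^\circ$ is the restriction of an operator in the span of $\GL(E)$.

By Lemma \ref{stable}, we can write $A^\circ_d\cong(N_m\otimes M)\oplus A'$, where $A'$ has no summand $N_m$, compatibly with the definition of $M$. For any $g\in\End_k(M)$, the $\SL_2$-endomorphism $(1\otimes g)\oplus0$ induces $g$. Thus the image of $\GL(E)$ spans $\End_k(M)$.
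\end{proof}

\begin{lemma}\label{highest}
Let $p$ be odd. There is a unique partition $\lambda(d,m)$ of $d$ of the form \eqref{lambda}, and $M^\pm(d,m)\cong L(\lambda(d,m))$.
\end{lemma}

\begin{proof}
Put $m_h=m$ for even $h$ and $m_h=l-m$ for odd $h$. Take the largest $h\geq0$ with $d-hl\geq m_h$. The two sides have the same parity, so there are integers $u\geq v\geq0$ with $u+v=d-hl$ and $u-v=m_h$. By maximality, $u+v-l<l-m_h$, so $u<l$. This proves existence.

Let $\lambda=(l^h,u,v)$ be any partition of $d$ as in \eqref{lambda}, and assume first that $n\geq d+2$. We show that $\lambda$ is the lexicographically largest weight of $M=M^\pm(d,m)$. By Lemma \ref{stable}, the weights of $M$ are the $\mu$ of sum $d$, with entries at most $l$, such that $N_m$ is a summand of $\bigotimes N_{\mu_i}$. By \eqref{fusion}, $\lambda$ is one of them.

Suppose that a weight $\mu$ begins with $h$ entries equal to $l$. Then $N_{m_h}$ is a summand of $\bigotimes_{i>h}N_{\mu_i}$. The lower bound in \eqref{fusion} gives
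\[
u-v=m_h\geq\mu_{h+1}-\sum_{i>h+1}\mu_i=2\mu_{h+1}-(u+v).
\]
So $\mu_{h+1}\leq u$, and in case of equality $\mu_{h+2}\leq v$. Hence $\lambda$ is the largest weight. This proves uniqueness, and $M\cong L(\lambda)$ by Lemma \ref{simple}.

For smaller $n$, the weights of $M$ are those of the above weights which are supported in the first $n$ positions. If $\lambda$ has at most $n$ nonzero parts, it is still the largest, and Lemma \ref{simple} applies again. Otherwise there are no such weights, because every weight of $L(\lambda)$ is dominated by $\lambda$.
\end{proof}

\subsection{Cohomology of the structure sheaf on $\Xo(c)$}

\begin{proof}[Proof of Theorem \ref{main}]
If $p=2$, then $A^\circ=k$. So $\Hh^\pm(R)$ is concentrated in degree zero, and \eqref{tate} gives the vanishing.

Let $p$ be odd. We combine \eqref{tate} and \eqref{sum}. Modulo $p+1$ we have
\[
a+pb\equiv a-b,\qquad jp(p-1)\equiv2j,\qquad(jp+1)(p-1)\equiv2j-2 .
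\]
So an admissible bidegree contributing to $H^i$ has $m\equiv-i$ for even $i$, and $m\equiv i-3$ for odd $i$. Since $0\leq m\leq p-2$, there is no such bidegree when $i_0\leq2$. When $i_0\geq3$, the integer $m$ is the one in the statement.

The identity $2(a+pb)=(p+1)d-(p-1)(a-b)$ then gives, for both parities,
\[
(p+1)d=(p-1)(ip+i_0-p-1)=(p+1)(p-1)(i-e-1).
\]
These integers $d$ and $m$ are even and $d>m$, so they come from exactly one admissible bidegree. Therefore $H^i(\Xo(c),\Osh)\cong L(\lambda(d,m))$ by Lemma \ref{highest}. The weight $\lambda(d,m)$ is $p$-restricted, so a nonzero $L(\lambda(d,m))$ remains simple on $\SL_n(\Fp)$ \cite{Ste}.

For the dimension, put $\theta_j=\pi j/p$ for $1\leq j<p$, and evaluate formal $\SL_2$-characters at $\exp(\sqrt{-1}\,\theta_j)$. A $\partial$-free module has value $0$, and $N_a$ has value $\sin((a+1)\theta_j)/\sin\theta_j$. By orthogonality of sines, the multiplicity of $N_m$ as a summand of $A_d^\circ$ is
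\[
\frac2p\sum_{j=1}^{p-1}\sin\theta_j\,\sin((m+1)\theta_j)\,\chi_j,
\]
where $\chi_j$ is the value of $A_d^\circ$. This value is the coefficient of $z^d$ in the $n$-th power of
\[
\sum_{a=0}^{p-2}\frac{\sin((a+1)\theta_j)}{\sin\theta_j}\,z^a=\frac{1-(-1)^jz^p}{1-2z\cos\theta_j+z^2}.
\]
The dimension formula now follows from Lemma \ref{stable}(ii).

Finally, let $3\leq i\leq p$. Then $e=0$ and $d=(i-1)(p-1)$. The partition $((p-2)^{i-1},i-2,1)$ of $d$ satisfies \eqref{lambda} with $h=i-1$. It has $i+1$ nonzero parts, which proves the last assertion.
\end{proof}

\section{Levi subgroups}\label{sec:levi}

Let $I\subset S$ be $F$-stable, and let $P_I$ be the standard parabolic subgroup. Identify the flag variety of $L_I$ with $\cB_I=P_I/B^*\subset\cB$. Put $X=\Xo(w)$ and $Y=\Xo_{L_I}(w_I)$. The embedding $\iota\colon Y\to X$ repeats the current Borel subgroup at each letter outside $I$.

For Coxeter elements, the projection used below goes back to Lusztig \cite[\S2]{Lus}. Muller \cite{Mul} studies it along the boundary stratum of the parabolic subgroup which defines it. We use the stratum of the opposite parabolic subgroup.

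\begin{lemma}\label{retract}
There are an $L_I^F$-stable open neighbourhood $X^\circ\subset X$ of $\iota(Y)$ and an $L_I^F$-equivariant morphism $\sigma\colon X^\circ\to Y$ with $\sigma\circ\iota=\mathrm{id}_Y$.
\end{lemma}

\begin{proof}
Let $U^-$ be the unipotent radical of the parabolic subgroup opposite to $P_I$. The action identifies $U^-\times\cB_I$ with an open subset $\cB^\circ\subset\cB$. The projection $\sigma\colon\cB^\circ\to\cB_I$ commutes with $F$ and with $L_I$.

Choose a central cocharacter $\gamma$ of $L_I$ which contracts $U^-$. Then $\sigma(B)=\lim_{z\to0}\gamma(z)B$. The subvariety $\overline{O(s)}$ is closed and $G$-stable. So if $B,B'\in\cB^\circ$ lie on one $s$-line, then so do $\sigma(B)$ and $\sigma(B')$. For $s\notin I$, an $s$-line meets $\cB_I$ in at most one point, and hence $\sigma(B)=\sigma(B')$.

Let $X^\circ$ be the open subset where all $B_j$ lie in $\cB^\circ$. Apply $\sigma$ to each $B_j$, and omit the repetitions at letters outside $I$. This maps the points of $X^\circ$ to $Y$. Since $X^\circ$ is reduced, it defines a morphism, which has the required properties.
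\end{proof}

\begin{proof}[Proof of Theorem \ref{levi}]
Let $\Gamma\subset X\times Y$ be the closure of the graph of $\sigma$. The composite of the correspondences $\iota$ and $[\Gamma]$ is $(\iota\times\mathrm{id})^*[\Gamma]$. The morphism $\iota\times\mathrm{id}$ factors through the open subset $X^\circ\times Y$, where $\Gamma$ is the graph of $\sigma$. So the composite is the graph of $\sigma\circ\iota$, which is the diagonal of $Y$.

The cycle $\Gamma$ has codimension $\dim Y$ and is $L_I^F$-invariant. By Theorem \ref{CR}(ii), it induces equivariant maps $H^i(Y,\Omega^j)\to H^i(X,\Omega^j)$ which are sections of $\iota^*$.
\end{proof}

\section{Coxeter elements of split groups}\label{sec:cox}

Let $G$ be split, and let $c$ contain each simple reflection $s_j$ once. We may assume that $G$ is semisimple and simply connected.

\subsection{The canonical divisor}

We derive the form of Hansen's formula \cite{Han} that we need. Let $\cL(\omega_j)$ be the globally generated line bundle on $\cB$ attached to the fundamental weight $\omega_j$. Let $H_j$ be the class of its pullback to $\Xo(c)$ along $B_0$. Let $D_j$ be the divisor on which the two Borel subgroups adjacent to the letter $s_j$ coincide.

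Write the simple roots as $\alpha_j=2\omega_j-\sum_{i\neq j}a_{ij}\omega_i$, so that $a_{ij}\geq0$. Put
\[
Q_j=\sum_{s_i\text{ before }s_j}q\,a_{ij}H_i+\sum_{s_i\text{ after }s_j}a_{ij}H_i .
\]

\begin{lemma}\label{canonical}
In $\operatorname{Pic}\Xo(c)$ we have $K=\sum_j(Q_j-2H_j)$ and $D_j=(q+1)H_j-Q_j$.
\end{lemma}

\begin{proof}
The bundle $\cL(\omega_i)$ descends to $\cP_{s_j}$ for $j\neq i$, and $F^*\cL(\omega_i)=\cL(\omega_i)^q$. So its pullback along any of $B_0,\dots,B_\ell$ is $H_i$ before the letter $s_i$, and $qH_i$ after it.

Consider the variety of all chains $(B_0,\dots,B_\ell)$ of type $c$, without the condition $B_\ell=FB_0$. The map $B_\ell$ makes it a tower of $\PP^1$-bundles over $\cB$. Since $dF=0$, the tangent bundle of $\Xo(c)$ is the restriction of the relative tangent bundle of this tower. The letter $s_j$ contributes $\cL(\alpha_j)$, pulled back along the preceding Borel subgroup. Its class is $2H_j-Q_j$. This gives $K$.

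The diagonal in $\overline{O(s_j)}$ has class $\cL(\omega_j)\boxtimes\cL(\alpha_j-\omega_j)$. Pulling back gives $D_j=H_j+(qH_j-Q_j)$.
\end{proof}

Substitution yields the table below. Arrows point from earlier letters to later ones. The symbol $1\Rightarrow2$ denotes a double bond with the short root $\alpha_1$ first, so that $a_{12}=2$ and $a_{21}=1$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l|l}
 & oriented diagram & $K$\\ \hline
1 & $1\to2\leftarrow3$ & $(q-2)(H_1+H_3)$\\
2 & $1\leftarrow2\to3\to\cdots\to m$, $m\geq3$ & $(m-3)H_1+(q-m)H_2+\sum_{j=2}^{m-1}(m-j)D_j$\\
3 & $1\leftarrow2\leftarrow3\to4\to5$ & $(2q-4)H_3+D_2+2D_3+D_4$\\
4 & $0\to1$, $0\to2$, $0\to3$ & $(2q-3)H_0+D_0$\\
5 & $1\to0$, $0\to2$, $0\to3$ & $(q-2)H_0+(2q-2)H_1+D_0$\\
6 & $c=s_1s_2$, $a_{21}\geq2$ & $(q-2)H_1+(a_{21}-2)H_2$\\
7 & $c=s_1s_2$, $a_{12}\geq2$ & $(qa_{12}-q-3)H_1+D_1$\\
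8 & $0\to1\Rightarrow2$ & $(2q-2)H_0+(q-2)H_1+D_1$\\
9 & $0\leftarrow1\Rightarrow2$ & $(2q-3)H_1+D_1$\\
10 & $1\Rightarrow2\leftarrow3$ & $(2q-2)H_1+(q-2)H_3$\\
11 & $1\Rightarrow2\to3$ & $(2q-4)H_1+2D_1+D_2$
\end{tabular}
\end{center}

\begin{corollary}\label{obstruct}
Suppose that the oriented diagram of $c$ contains a full subdiagram $I$ from the table for which all displayed coefficients are nonnegative. Then $H^{|I|}(\Xo(c),\Osh)\neq0$.
\end{corollary}

\begin{proof}
The canonical class of $\Xo_{L_I}(c_I)$ is effective. By Serre duality, its structure sheaf has nonzero cohomology in degree $|I|$. Now apply Theorem \ref{levi}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{class}]
The variety $\Xo(c)$ is the product of the varieties attached to the components of the diagram. By the K\"unneth formula, we may assume that the diagram is connected.

Vanishing holds in case (i) by Section \ref{gl}, and in case (ii) by Theorem \ref{main}. In case (iii), $\Xo(c)$ consists of the isotropic flags $V_1\subset V_2$ in a symplectic $4$-space with $FV_1\subset V_2$. Where $V_1\neq FV_1$, we have $V_2=V_1+FV_1$. So $V_\bullet\mapsto V_1$ is a birational morphism onto the surface $\langle x,Fx\rangle=0$ in $\PP^3$. For $q=2$ this is a smooth cubic surface, and Theorem \ref{CR}(i) gives the vanishing.

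Conversely, suppose that the higher cohomology vanishes. We apply Corollary \ref{obstruct} repeatedly. By rows 6 and 7, a multiple bond can only occur if $q=2$ and the bond is $1\Rightarrow2$. By rows 8--11, such a bond is the whole diagram. This is case (iii).

Now let the diagram be simply laced. By row 1, no vertex has two incoming arrows. Rows 4 and 5 then exclude a branch vertex. So the diagram is a path with a unique source, from which $a$ arrows run in one direction and $b\geq a$ in the other. Row 3 gives $a\leq1$. If $q\geq3$, row 2 with $m=3$ gives $a=0$. These are cases (i) and (ii).
\end{proof}

\section{Prime powers and crystalline cohomology}\label{sec:crys}

\begin{proof}[Proof of Corollary \ref{anyq}]
Part (i) is Corollary \ref{obstruct} for $I=\{s_1,\dots,s_i\}$, using row 2 with $m=i$.

For (ii), the hypothesis on $q$ is equivalent to $q-3\geq2(p-1)$. The variety $\Xo(c)$ is universally homeomorphic to $\Xo(\mathbf w)$, so its third $\ell$-adic Betti number is zero. By \cite{KM}, the group $H^3_{\mathrm{crys}}(\Xo(c))$ is torsion. In view of the exact sequence
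\[
0\to H^3_{\mathrm{crys}}/p\to H^3_{\mathrm{dR}}\to H^4_{\mathrm{crys}}[p]\to0,
\]
it suffices to find a closed global $3$-form with nonzero de Rham class.

First let $n=4$. Let $Z$ be the scheme of partial flags $V_1\subset V_2$ with $V_1\subset FV_2$. It is the zero scheme of a section of $\Hom(V_1,V/FV_2)$. Since $dF=0$, the derivative of this section is induced by the surjection $\Hom(V_1,V/V_1)\to\Hom(V_1,V/FV_2)$. So $Z$ is smooth of pure dimension $3$. Adjunction gives
\[
K_Z=(-2H_1-3H_2)+(2H_1+qH_2)=(q-3)H_2 .
\]
Away from the one-dimensional locus $V_2=FV_2$, the projection $\Xo(c)\to Z$ has the inverse $V_3=V_2+FV_2$. Hence it is birational.

Work in the chart where $V_2$ is spanned by $v=(1,0,z_1,z_2)$ and $v'=(0,1,u_1,u_2)$, and $V_1$ is spanned by $v+bv'$. The equations of $Z$ are
\[
z_i-z_i^q=-b(u_i-u_i^q),\qquad i=1,2 .
\]
At the origin, $b,u_1,u_2$ are local coordinates, and $z_1$ is a unit times $bu_1$. The functions $1,z_1,u_2$ are Pl\"ucker coordinates up to sign. As $2(p-1)\leq q-3$, the function $(z_1u_2)^{p-1}$ defines a global section of $(q-3)H_2$. The corresponding $3$-form is, near the origin,
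\[
\eta=\varepsilon\,(bu_1u_2)^{p-1}\,db\wedge du_1\wedge du_2
\]
with $\varepsilon$ a unit. Its image under the Cartier operator is nonzero. So $\eta$ is not exact on any nonempty affine open subset, and its pullback to $\Xo(c)$ has nonzero de Rham class.

For $n>4$, apply Lemma \ref{retract} with $I=\{s_1,s_2,s_3\}$. A rational map from a smooth variety to a projective variety is defined in codimension one. Thus $\sigma^*\eta$ extends to a closed global $3$-form on $\Xo(c)$. Its restriction along $\iota$ is $\eta$, so its de Rham class is nonzero.
\end{proof}

\begin{thebibliography}{DMR}

\bibitem[CR]{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011), 693--775.

\bibitem[Che]{Che} R. Cheng, \emph{$q$-bic threefolds and their surface of lines}, arXiv preprint, 2024.

\bibitem[dCP]{dCP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

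\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DMR]{DMR} F. Digne, J. Michel and R. Rouquier, \emph{Cohomologie des vari\'et\'es de Deligne--Lusztig}, Adv. Math. 209 (2007), 749--822.

\bibitem[Eke]{Eke} T. Ekedahl, \emph{On non-liftable Calabi--Yau threefolds}, arXiv:math/0306435.

\bibitem[GM]{GM} G. Georgiev and O. Mathieu, \emph{Fusion rings for modular representations of Chevalley groups}, Contemp. Math. 175 (1994), 89--100.

\bibitem[GS]{GS} U. G\"ortz and S. Schr\"oer, \emph{Deligne--Lusztig varieties whose canonical divisors have negativity}, arXiv:2605.02522.

\bibitem[Gre]{Gre} J. A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[GK]{GK} E. Gro\ss e-Kl\"onne, \emph{Integral structures in the $p$-adic holomorphic discrete series}, Represent. Theory 9 (2005), 354--384.

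\bibitem[Han]{Han} S. H. Hansen, \emph{Canonical bundles of Deligne--Lusztig varieties}, Manuscripta Math. 98 (1999), 363--375.

\bibitem[Hir]{Hir} M. Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic $3$}, Tohoku Math. J. 51 (1999), 479--487.

\bibitem[Ito]{Ito} T. Ito, \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math. 159 (2005), 607--656.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KM]{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974), 73--77.

\bibitem[Lan]{Lan} A. Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, arXiv:1711.05281.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976), 101--159.

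\bibitem[MP]{MP} O. Mathieu and G. Papadopoulo, \emph{A character formula for a family of simple modular representations of $\GL_n$}, Comment. Math. Helv. 74 (1999), 280--296.

\bibitem[Mul]{Mul} J. Muller, \emph{Unipotent quotients in compactified Coxeter varieties}, arXiv:2610.15278.

\bibitem[Orl]{Orl} S. Orlik, \emph{The cohomology of Deligne--Lusztig varieties for the general linear group}, Res. Math. Sci. 5 (2018).

\bibitem[Ste]{Ste} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\bibitem[W1]{W1} Y. Wang, \emph{Cohomology and geometry of Deligne--Lusztig varieties for $\GL_n$}, arXiv preprint, 2022.

\bibitem[W2]{W2} Y. Wang, \emph{Geometry and cohomology of compactified Deligne--Lusztig varieties}, arXiv:2403.00979.

\end{thebibliography}

\end{document}
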